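\documentclass[11pt]{article}
\title{\textbf{On the duration of inflation in classical string compactifications}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newenvironment{proof}{{\noindent \it Proof.}}{{\hfill$\Box$}\\}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\begin{document}
\maketitle

\begin{abstract}
A compactification of ten or eleven dimensional supergravity can undergo accelerated expansion when the internal space depends on time. In the known flat examples the acceleration stops after a few e-folds, and Townsend conjectured that it never produces a future event horizon. Horizons were recently excluded by Tonioni for sources obeying the strong energy condition. However, the absence of a horizon does not limit a finite period of inflation, and the strong energy condition fails for massive type IIA supergravity and for the non-supersymmetric strings.

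In this paper we bound the number of e-folds explicitly, for every closed internal space, with arbitrary warping and time dependence. The bound depends on the initial expansion rate in general, and is universal for flat and open universes under the customary Einstein frame condition. We also prove Townsend's conjecture for massive type IIA supergravity and for the non-supersymmetric strings. The $SO(16)\times SO(16)$ theory is treated under one additional assumption on the flux.
\end{abstract}

\section{Introduction}
\subsection{Inflation and Townsend's conjecture}

At the classical two-derivative level, the bosonic fields of string and M-theory are a Lorentzian metric $g$ on a manifold $M$ of dimension $n+4$, a dilaton $\phi$, and field strengths $F_i$ of degree $p_i$. They satisfy
\begin{equation}\label{EE}
\left\{
\begin{aligned}
&\Ric(U,U)=\frac12 (U\phi)^2+\frac12\sum_i e^{\alpha_i\phi}\Big(|\iota_UF_i|^2-\frac{p_i-1}{n+2}|F_i|^2g(U,U)\Big),\\
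&\Box\phi=\frac12\sum_i\alpha_ie^{\alpha_i\phi}|F_i|^2
\end{aligned}
\right.
\end{equation}
for all vectors $U$, where $|F|^2=\frac1{p!}F_{A_1\cdots A_p}F^{A_1\cdots A_p}$. The pairs $(p_i,\alpha_i)$ are listed below (see \cite{P98,R86,MS17}). The constant $c$ in the last column will be used later.

\begin{center}
\begin{tabular}{l|l|c}
theory & $(p_i,\alpha_i)$ & $c$\\ \hline
eleven dimensional & $(4,0)$ & $0$\\
type IIA & $(2,\frac32),\ (3,-1),\ (4,\frac12)$ & $-1/8$\\
heterotic & $(2,-\frac12),\ (3,-1)$ & $-1/8$\\
type IIB & $(1,2),\ (3,1),\ (3,-1),\ (5,0)$ & $1/8$\\
type I & $(2,\frac12),\ (3,1)$ & $1/8$\\ \hline
massive type IIA & those of type IIA, and $(0,\frac52)$ & $1/8$\\
$USp(32)$ & those of type I, and $(0,\frac32)$ & $1/8$\\
type $0'$B & $(0,\frac32),\ (1,2),\ (2,\frac12),\ (3,1),\ (5,0)$ & $1/8$\\
$SO(16)\times SO(16)$ & those of the heterotic theory, and $(0,\frac52)$ & $1/8$
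\end{tabular}
\end{center}

In the first row $n=7$ and $\phi=0$; in all other rows $n=6$. The components of a Yang--Mills field count as separate $2$-forms, and a self-dual $5$-form is normalized by a factor $1/\sqrt2$. The form of type $(3,-1)$ is denoted by $H_3$. The $0$-forms in the last four rows are nonzero constants. They give a positive dilaton potential, which violates the strong energy condition.

Let $(Z,g_Z)$ be the simply connected three dimensional space form of curvature $k\in\{-1,0,1\}$, let $X$ be a closed connected $n$-manifold, and let $I$ be an open interval. A \emph{cosmological compactification} is a smooth solution on $I\times X\times Z$ whose dilaton and field strengths are invariant under the orientation preserving isometries of $Z$, and whose metric is
\begin{equation}\label{ansatz}
g=\Omega(t,x)^2\big(-dt^2+S(t)^2g_Z\big)+g_X(t).
\end{equation}
Here $\Omega>0$ and the Riemannian metrics $g_X(t)$ on $X$ are arbitrary. The four dimensional metric is put in the Einstein frame by requiring that
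\begin{equation}\label{frame}
\int_X\Omega^2\,d\vol_{g_X(t)}\quad\text{is independent of } t .
\end{equation}
We always assume (\ref{frame}). It is customary to impose the stronger condition that
\begin{equation}\label{local}
\Omega^2\,d\vol_{g_X(t)}\quad\text{is independent of } t ,
\end{equation}
see \cite{RT19a}. Where $\dot S>0$, the slow-roll parameter is
$$\epsilon=1-\frac{S\ddot S}{\dot S^2}.$$
The expansion accelerates when $\epsilon<1$, and the Hubble rate $\dot S/S$ is non-increasing when $\epsilon\geq0$. Inflation requires $\epsilon$ to stay well below $1$ while $\log S$ increases by about $60$.

If the warp factor and the internal metric are static, acceleration is forbidden by the theorem of Gibbons \cite{G85} and Maldacena--Nu\~nez \cite{MN01}. The static de Sitter case was treated for massive type IIA in \cite{MN01}, and for the non-supersymmetric strings by Basile and Lanza \cite{BL20}. Townsend and Wohlfarth \cite{TW03} found that a time-dependent internal space allows a period of acceleration. In his survey \cite{T03}, Townsend observed that the models at hand give only a few e-folds (see also \cite{Wo03}). He conjectured that no classical compactification has a future event horizon. A broader form of this conjecture was proposed in \cite{ATW23}.

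Teo \cite{Te05} proved the conjecture for vacuum solutions satisfying (\ref{local}). Russo and Townsend \cite{RT19a} then showed that the strong and dominant energy conditions together still permit eternal power-law acceleration, so that the field equations have to be used in a finer way. They also showed in \cite{RT19b} that (\ref{frame}) leaves more room than (\ref{local}). Recently, Tonioni \cite{To26} excluded horizons under a strengthened strong energy condition. In ten and eleven dimensional supergravity, his condition is fulfilled by those sources which obey the strong energy condition.

To our knowledge, two problems have remained open.\\
1) How many e-folds of inflation can a compactification produce? A horizon is a property of the infinite future, and its absence is compatible with a long but finite period of inflation. Wesley \cite{We09} and Steinhardt--Wesley \cite{SW09} derived e-fold bounds from the null energy condition, but these require restrictions on the internal metric, see \cite{KP11}.\\
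2) Does Townsend's conjecture hold for the last four theories in the table, where the strong energy condition fails?

\subsection{Our strategy and main results}

The metric (\ref{ansatz}) is a warped product
\begin{equation}\label{warp}
M=B\times Z,\qquad g=g_B+a^2g_Z,
\end{equation}
with $B=I\times X$, $g_B=-\Omega^2dt^2+g_X(t)$ and $a=\Omega S$. Our idea is to leave the slices $\{t=const.\}$ and follow the curves which start from the initial slice and maximize
$$\int a^{1/2}e^{c\phi}\,d\tau ,$$
where $\tau$ is the proper time. The wave fronts of these curves have lapse $a^{-1/2}e^{-c\phi}$. The Laplacian of the lapse enters the evolution equation of their mean curvature, and it can be eliminated by the wave equations for $\log a$ and $\phi$. All derivatives along the internal space then cancel. What remains is a Riccati inequality in conformal time, the same for all nine theories. We integrate it along each curve, and then over the initial slice.

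We make the following convention throughout. In the type IIB and $SO(16)\times SO(16)$ theories,
\begin{equation}\label{noH}
H_3\ \text{has no component proportional to the volume form of } Z.
\end{equation}
For type IIB this is only a choice of $SL(2,\mathbb R)$ frame, see Section 4. For $SO(16)\times SO(16)$ it is an additional assumption.

Fix $t_0\in I$. We introduce two constants:
\begin{equation}\label{theta0}
\kappa=\max\{0,-k\},\qquad
\theta_0=\max\Big\{0,\ \max_{X}\ S\,\partial_t\log\big(a^{7/2}e^{c\phi}\sqrt{\det g_X}\,\big)\Big|_{t=t_0}\Big\}.
\end{equation}
The second one is a one-sided bound for the initial expansion rate. For example, $\theta_0=\frac72\dot S(t_0)$ if $\dot S(t_0)>0$ and $\Omega$, $g_X$, $\phi$ are momentarily at rest.

Our main theorem answers the first problem.

\begin{theorem}\label{main}
Consider a cosmological compactification of any of the theories in the table. Suppose that $\dot S>0$ and $\epsilon\leq1-\delta$ on $[t_0,t_1]\subset I$, where $0\leq\delta\leq1$. Let $\mathcal N=\log\frac{S(t_1)}{S(t_0)}$ be the number of e-folds.

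i) If $\delta>0$ and $\epsilon\geq0$ on $[t_0,t_1]$, then
\begin{equation}\label{N1}
\mathcal N\leq\log\frac7\delta+\frac{\theta_0+9\kappa}{\delta\,\dot S(t_0)}.
\end{equation}

ii) If $k\geq0$ and $\epsilon\geq0$ on $[t_0,t_1]$, then
\begin{equation}\label{N2}
\mathcal N\leq C\log\Big(2+\frac{\theta_0}{\dot S(t_0)}\Big),
\end{equation}
where $C$ is an absolute constant. Here $\delta=0$ is allowed.

iii) If $k\leq0$ and (\ref{local}) holds, then $\epsilon\geq0$, $\theta_0\leq5\dot S(t_0)$ and $\kappa\leq\dot S(t_0)$ hold automatically. In particular, for $\delta>0$,
\begin{equation}\label{N3}
\mathcal N\leq\log\frac7\delta+\frac{5+9\kappa}{\delta}.
\end{equation}
\end{theorem}

\begin{remark}
By (\ref{N3}), a flat compactification satisfying (\ref{local}) has fewer than $13$ e-folds in any period with $\epsilon\leq\frac12$. None of the bounds involves the topology, the curvature or the size of $X$, nor the size of the fluxes.
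\end{remark}

\begin{remark}
Part ii) is false for $k=-1$, because there are eternally accelerating open compactifications \cite{AH07}. Part i) would be false if (\ref{EE}) were replaced by the strong and dominant energy conditions, by the examples in \cite{RT19a}.
\end{remark}

The next theorem answers the second problem.

\begin{theorem}\label{horizon}
The following hold in each of the theories in the table.

i) If a cosmological compactification is defined for all $t\geq t_0$, then
$$\int_{t_0}^\infty\frac{dt}{S(t)}=\infty .$$
That is, the four dimensional metric has no future event horizon.

ii) More generally, consider an invariant solution of the form (\ref{warp}), where $B$ is globally hyperbolic with compact Cauchy surfaces. Let $\gamma:[0,1)\to B$ be a future inextendible timelike curve with $\int_\gamma e^{2c\phi/3}d\tau=\infty$, and let $z\in Z$. Then every smooth spacelike Cauchy surface of $B$ contains a point $x$ such that all of $\{x\}\times Z$ lies in the past of the observer $\gamma\times\{z\}$.
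\end{theorem}

\begin{remark}
For the first five theories, the absence of horizons is due to Tonioni \cite{To26}. Part ii) refers neither to a slicing nor to the four dimensional Einstein frame, and it allows singularities outside the past of the observer. If the dilaton is bounded along $\gamma$, its hypothesis says that $\gamma$ has infinite proper time.
\end{remark}

Both theorems rest on a purely geometric estimate. Let $(B,g_B)$ be a globally hyperbolic spacetime of dimension $n+1$ with a compact smooth spacelike Cauchy surface $\Sigma$. Let $a>0$ and $\omega$ be smooth functions on $B$, and define $g$ by (\ref{warp}). We assume that either $1\leq n\leq6$, or $n=7$ and $\omega=0$. Our curvature assumption is
\begin{equation}\label{E}
\Ric(V,V)-\frac12\Ric(e,e)+\Box\omega\geq32\,(V\omega)^2
\end{equation}
for all unit timelike vectors $V$ tangent to $B$ and all unit vectors $e$ tangent to $Z$. Here $\Ric$ and $\Box$ are those of $g$. Put
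\begin{equation}\label{w}
\beta=\log a,\qquad w=\frac12\beta+\omega,\qquad\theta=a\,(H+Nw)\ \text{ on }\Sigma,
\end{equation}
where $N$ is the future unit normal and $H=\mathrm{div}N$ is the mean curvature of $\Sigma\times Z$ in $M$. The \emph{conformal time} $\eta(q)$ of a point $q\in I^+(\Sigma)$ is the supremum of $\int a^{-1}d\tau$ over all causal curves in $B$ from $\Sigma$ to $q$. Let $B_R=\{q\in I^+(\Sigma):\eta(q)\leq R\}$.

\begin{theorem}\label{volume}
Suppose that (\ref{E}) holds, and let $\theta_+=\max\{\theta,0\}$. Then for every $R>0$,
\begin{equation}\label{V1}
\int_{B_R}a\,d\vol_{g_B}\leq6R\,e^{9\kappa R}\int_\Sigma a^2e^{R\theta_+}\,d\vol_\Sigma .
\end{equation}
If $k\geq0$, we also have
\begin{equation}\label{V2}
\int_{B_R}a\,d\vol_{g_B}\leq12R\int_\Sigma a^2(2+R\theta_+)^{44}\,d\vol_\Sigma .
\end{equation}
\end{theorem}

Several ingredients of the proof are known. The use of geodesics maximizing the distance from a Cauchy surface goes back to Hawking \cite{HE73}. Integrating their Jacobian is the method of Heintze and Karcher \cite{HK78}, see \cite{TG13} for a Lorentzian version. Weighted Raychaudhuri equations, and their behavior under a change of conformal frame, appear in the study of Bakry--\'Emery spacetimes \cite{C10,GW14}. The device of combining the dilaton equation with the Einstein equations to control the Romans mass is from \cite{MN01}. The observation that supergravity satisfies more than the strong energy condition, and that this excludes horizons, is in \cite{To26}.

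The paper is organized as follows. In Section 2, we compute the evolution of the mean curvature along maximizing geodesics in a general conformal frame. In Section 3, we derive the Riccati inequality from (\ref{E}). In Section 4, we verify (\ref{E}) for the theories in the table. In Section 5, we integrate the Riccati inequality. In Section 6, we prove Theorem \ref{volume} and a companion estimate for lengths. In Section 7, we prove Theorems \ref{main} and \ref{horizon}.

Finally, we point out what is not covered. Orientifold planes and higher derivative corrections lie outside (\ref{EE}). We also do not know whether the dependence on $\theta_0$ can be removed without assuming (\ref{local}), or whether (\ref{noH}) is necessary in the $SO(16)\times SO(16)$ theory.

\section{Maximizing geodesics}

In this section, $w$ is an arbitrary smooth function on $B$. Functions and vector fields on $B$ are identified with their lifts to $M$.

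\subsection{Preliminaries}

By the curvature formulas for warped products (\cite{ON83}, Corollary 7.43), a unit vector $e$ tangent to $Z$ satisfies
$$\Ric(e,e)=\frac{2k}{a^2}-\Box_B\beta-3\,g_B(d\beta,d\beta).$$
Since $\Box f=\Box_Bf+3\,g_B(d\beta,df)$ for functions $f$ on $B$, this is a wave equation for $\beta$:
\begin{equation}\label{wave}
\Box\beta=\frac{2k}{a^2}-\Ric(e,e).
\end{equation}

The metric $\tilde g=e^{2w}g_B$ is globally hyperbolic, and $\Sigma$ is a Cauchy surface for it. We use the following standard facts (\cite{ON83}, Chapters 10 and 14). The Lorentzian distance from $\Sigma$ is finite and continuous, for $\tilde g$ as well as for $a^{-2}g_B$. Each $q\in I^+(\Sigma)$ is the endpoint of a causal curve from $\Sigma$ of maximal $\tilde g$-length. This curve is a timelike $\tilde g$-geodesic, it is orthogonal to $\Sigma$, and it has no focal point of $\Sigma$ before $q$. We call it a \emph{maximizer}.

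Along a maximizer, before its endpoint, the normal exponential map of $\Sigma$ for $\tilde g$ is a local diffeomorphism. By the Gauss lemma, the $\tilde g$-arclength of the nearby normal geodesics defines there a smooth function $u$ with
\begin{equation}\label{eik}
g(\nabla u,\nabla u)=-e^{2w}.
\end{equation}

\subsection{Evolution of the mean curvature}

Let $u$ be any smooth solution of (\ref{eik}) on an open subset of $B$, increasing to the future. Regard its level sets as hypersurfaces of $M$. Let $N$ be their future unit normal for $g$, let $A$ be their second fundamental form, and let $H=\mathrm{tr}A=\mathrm{div}N$.

\begin{lemma}\label{evo}
We have
\begin{equation}\label{Hevo}
N(H+Nw)=-|A|^2-H\,Nw-\Ric(N,N)-\Box w .
\end{equation}
\end{lemma}

\begin{proof}
The lapse of the foliation is $f=e^{-w}$. Let $\nabla^\top$ and $\triangle$ be the gradient and the Laplacian of the level sets. The variation formulas for a spacelike foliation are
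$$NH=\frac{\triangle f}{f}-|A|^2-\Ric(N,N),\qquad\nabla_NN=\nabla^\top\log f=-\nabla^\top w .$$
By the second formula, $\nabla^2w(N,N)=NNw+|\nabla^\top w|^2$. The trace of $\nabla^2w$ over a level set is $\triangle w-H\,Nw$. Hence
$$\Box w=-NNw-|\nabla^\top w|^2+\triangle w-H\,Nw ,$$
and therefore
$$\frac{\triangle f}{f}=-\triangle w+|\nabla^\top w|^2=-\Box w-NNw-H\,Nw .$$
Substituting this into the first formula gives (\ref{Hevo}).
\end{proof}

We now pass to the parameter $s=\int a^{-1}d\tau$ along the integral curves of $N$. A prime denotes $\frac{d}{ds}=aN$. Set
\begin{equation}\label{var}
b=\beta',\qquad h=aH-3b,\qquad\theta=aH+w'=h+3b+w'.
\end{equation}
The tensor $A$ equals $(N\beta)g$ in the three directions tangent to $Z$, and its trace in the remaining $n$ directions is $h/a$. Thus $a^2|A|^2\geq h^2/n+3b^2$. Since $\theta'=b\theta+a^2N(H+Nw)$, Lemma \ref{evo} gives
\begin{equation}\label{general}
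\theta'\leq-\frac{h^2}{n}-3b^2-w'(h+3b)+b\theta-a^2\big(\Ric(N,N)+\Box w\big).
\end{equation}

\section{A Riccati inequality for the mean curvature}

We now take $w=\frac12\beta+\omega$, as in (\ref{w}). In addition to (\ref{var}), let
\begin{equation}\label{xi}
\zeta=\omega',\qquad\xi=h+2b-\frac34\theta .
\end{equation}

\begin{proposition}\label{ric}
If (\ref{E}) holds, then along every maximizer, before its endpoint,
\begin{equation}\label{R}
\theta'\leq\kappa-2\xi^2-\frac{\theta^2}{56}.
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{wave}) and (\ref{E}),
$$a^2\big(\Ric(N,N)+\Box w\big)\geq k+32\zeta^2 .$$
We have $w'=\frac12b+\zeta$, so that
$$\theta=h+\frac72b+\zeta,\qquad\xi=\frac14h-\frac58b-\frac34\zeta .$$
Inequality (\ref{general}) becomes $\theta'\leq-k-Q_n$, where
$$Q_n=\frac{h^2}{n}-\frac12hb+b^2+\zeta(h+2b)+32\zeta^2 .$$
On the other hand, expanding the squares gives
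$$2\xi^2+\frac{\theta^2}{56}=\frac{h^2}{7}-\frac12hb+b^2-\frac57h\zeta+2b\zeta+\frac87\zeta^2 .$$
If $n=7$ and $\zeta=0$, this equals $Q_7$. If $n\leq6$, then
$$Q_n\geq Q_6=2\xi^2+\frac{\theta^2}{56}+\frac{(h+36\zeta)^2}{42}.$$
In both cases (\ref{R}) follows, since $-k\leq\kappa$.
\end{proof}

\section{Curvature estimates from the field equations}

Consider an invariant solution of the form (\ref{warp}) in one of our theories. Write $F_i=\sum_{j=0}^3F_i^{(j)}$, where $F_i^{(j)}$ has exactly $j$ indices along $Z$. The group $SO(3)$ fixes no nonzero $1$-form or $2$-form on $\mathbb R^3$. Hence invariance implies
$$F_i=F_i^{(0)}+F_i^{(3)},$$
where $F_i^{(0)}$ is a form on $B$, and $F_i^{(3)}$ is the product of $\vol_Z$ with a form on $B$.

\begin{lemma}\label{H3}
In massive type IIA supergravity, $H_3^{(3)}=0$. In type IIB supergravity, $H_3^{(3)}=0$ after a constant $SL(2,\mathbb R)$ transformation.
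\end{lemma}

\begin{proof}
In massive type IIA we have the Bianchi identity $dF_2=F_0H_3$ with $F_0\neq0$. Since $F_2$ is a form on $B$, so is $H_3$.

In type IIB, the group $SL(2,\mathbb R)$ maps solutions to solutions and fixes $g$. It acts linearly on a pair of closed $3$-forms, one of which is $H_3$. The coefficient of $\vol_Z$ in a closed invariant $3$-form is constant on $B$. The two coefficients thus form a constant vector in $\mathbb R^2$, which can be rotated so that the coefficient of $H_3$ vanishes.
\end{proof}

Together with (\ref{noH}), this shows that $H_3^{(3)}=0$ in every theory with $c=\frac18$ which contains the field $H_3$.

\begin{proposition}\label{field}
Let $\omega=c\phi$. Then (\ref{E}) holds. Moreover, for $V$ and $e$ as in (\ref{E}),
\begin{equation}\label{NEC}
\Ric(V,V)+\Ric(e,e)\geq32\,(V\omega)^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $G$ be any form. Write $G=V^\flat\wedge G'+G''$, where $G'$ and $G''$ are forms on the spacelike space $V^\perp$. Then $|\iota_VG|^2=|G'|^2$ and $|G|^2=|G''|^2-|G'|^2$. Therefore
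\begin{equation}\label{pos}
|\iota_VG|^2+\nu|G|^2=(1-\nu)|G'|^2+\nu|G''|^2\geq0\qquad\text{if } 0\leq\nu\leq1 .
\end{equation}

The forms $F_i^{(j)}$ with different $j$ are orthogonal, and so are the forms $\iota_VF_i^{(j)}$. We have $e\phi=0$ and $|\iota_eF_i|^2=\sum_j\frac j3|F_i^{(j)}|^2$. By (\ref{EE}),
$$\Ric(V,V)+\Ric(e,e)=\frac12(V\phi)^2+\frac12\sum_{i,j}e^{\alpha_i\phi}\Big(|\iota_VF_i^{(j)}|^2+\frac j3|F_i^{(j)}|^2\Big).$$
Since $\frac12(V\phi)^2\geq32(V\omega)^2$, inequality (\ref{NEC}) follows from (\ref{pos}).

In the same way, the left hand side of (\ref{E}) equals
$$\frac12(V\phi)^2+\frac12\sum_{i,j}e^{\alpha_i\phi}\Big(|\iota_VF_i^{(j)}|^2+\big(\nu_i-\frac j6\big)|F_i^{(j)}|^2\Big),\qquad\nu_i=\frac{3(p_i-1)}{2(n+2)}+c\,\alpha_i .$$
By (\ref{pos}), it suffices to check that $0\leq\nu_i\leq1$ for all $i$, and that $\nu_i\geq\frac12$ whenever $F_i^{(3)}\neq0$. The latter can happen only if $p_i\geq3$.

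In eleven dimensions, $\nu=\frac12$. For $n=6$ and $c=-\frac18$, the values are
$$\begin{array}{c|cccc}
(p,\alpha)&(2,\frac32)&(2,-\frac12)&(3,-1)&(4,\frac12)\\ \hline
\nu&0&1/4&1/2&1/2
\end{array}$$
For $n=6$ and $c=\frac18$, they are
$$\begin{array}{c|cccccc}
(p,\alpha)&(0,\frac52)&(0,\frac32)&(1,2)&(2,\frac32)&(2,\frac12)&(2,-\frac12)\\ \hline
\nu&1/8&0&1/4&3/8&1/4&1/8
\end{array}$$
and
$$\begin{array}{c|cccc}
(p,\alpha)&(3,1)&(3,-1)&(4,\frac12)&(5,0)\\ \hline
\nu&1/2&1/4&5/8&3/4
\end{array}$$
All values lie in $[0,1]$. The only form with $p\geq3$ and $\nu<\frac12$ is $H_3$ in the case $c=\frac18$, and there $H_3^{(3)}=0$. This proves (\ref{E}).
\end{proof}

\section{Integration of the Riccati inequality}

The function $\theta$ may tend to $-\infty$ at the end of a maximizer, and then (\ref{R}) gives no bound for $\int\xi^2$. We therefore treat separately the part of the curve where $\theta$ is very negative.

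\begin{lemma}\label{ode}
Let $\kappa\in\{0,1\}$, $\mu\in\{\frac14,\frac34\}$, $\vartheta\geq0$ and $0<s_*\leq R$. Let $\theta$, $\xi$ and $Y>0$ be smooth functions on $[0,s_*)$ which satisfy (\ref{R}) and
$$(\log Y)'=\mu\theta+\xi,\qquad\theta(0)\leq\vartheta .$$
Then
\begin{equation}\label{Y1}
\int_0^{s_*}Y\,ds\leq C_\mu R\,e^{(\vartheta+9\kappa)R}\,Y(0),\qquad C_{3/4}=6,\quad C_{1/4}=20 .
\end{equation}
If $\kappa=0$, $\mu=\frac34$ and $\vartheta>0$, then also
\begin{equation}\label{Y2}
\int_0^{s_*}Y\,ds\leq\frac{12}{\vartheta}(1+\vartheta R)^{44}\,Y(0).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{R}), we have $\theta'\leq-2\xi^2$ whenever $|\theta|\geq8\kappa$. In particular, $\theta\leq\vartheta+8\kappa$ on $[0,s_*)$.

\textbf{Claim}: if $\theta(s_1)<-8\kappa$, then
\begin{equation}\label{tail}
\int_{s_1}^{s_*}Y\,ds\leq\frac{Y(s_1)}{(\mu-\frac18)\,|\theta(s_1)|}.
\end{equation}
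Indeed, $\theta\leq\theta(s_1)<0$ and $\theta'\leq-2\xi^2$ on $[s_1,s_*)$. Hence
$$\Big(\frac{Y}{|\theta|}\Big)'\leq\frac{Y}{|\theta|}\Big(-\mu|\theta|+\xi-\frac{2\xi^2}{|\theta|}\Big)\leq-\Big(\mu-\frac18\Big)Y ,$$
where we have used $\xi-2\xi^2/|\theta|\leq|\theta|/8$. Integration gives the claim.

To prove (\ref{Y1}), let $L=R^{-1}+8\kappa$. Let $s_1$ be the first time at which $\theta\leq-L$, and put $s_1=s_*$ if there is no such time. For $s<s_1$, integrating (\ref{R}) gives
$$2\int_0^s\xi^2\leq\vartheta+L+\kappa R .$$
By the Cauchy--Schwarz inequality and $\sqrt{x/2}\leq x/4+1/2$,
$$\int_0^s\xi\leq\sqrt{\frac{(\vartheta+L)R}{2}}+\kappa R\leq\frac{\vartheta R}{4}+\frac34+3\kappa R .$$
Also $\mu\int_0^s\theta\leq\frac34\vartheta R+6\kappa R$. Therefore
$$Y(s)\leq e^{3/4}e^{(\vartheta+9\kappa)R}\,Y(0)$$
for $s<s_1$. If $s_1<s_*$, the same bound holds at $s_1$, and (\ref{tail}) applies with $|\theta(s_1)|\geq R^{-1}$. We obtain (\ref{Y1}) with the constant $\big(1+(\mu-\frac18)^{-1}\big)e^{3/4}$. This is $\frac{13}5e^{3/4}<6$ for $\mu=\frac34$, and $9e^{3/4}<20$ for $\mu=\frac14$.

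To prove (\ref{Y2}), let $r=s+\vartheta^{-1}$. By (\ref{R}) with $\kappa=0$,
$$\Big(\log Y+\frac34r\theta\Big)'\leq\Big(\frac32\theta-\frac{3}{224}r\theta^2\Big)+\Big(\xi-\frac32r\xi^2\Big)\leq\frac{42}{r}+\frac1{6r}\leq\frac{43}{r}.$$
Now let $s_1$ be the first time at which $r\theta\leq-1$, or $s_1=s_*$ if there is none. Since $r\theta\leq1$ at $s=0$, we have
$$Y(s)\leq e^{3/2}(1+\vartheta R)^{43}\,Y(0)$$
for $s<s_1$, and also at $s_1$ if $s_1<s_*$. In the latter case (\ref{tail}) applies with $|\theta(s_1)|^{-1}\leq R+\vartheta^{-1}$. Thus
$$\int_0^{s_*}Y\,ds\leq\Big(R+\frac85\big(R+\vartheta^{-1}\big)\Big)e^{3/2}(1+\vartheta R)^{43}\,Y(0).$$
Since $\frac{13}5e^{3/2}<12$, this implies (\ref{Y2}).
\end{proof}

\section{Volume and length estimates}

\begin{proof} of Theorem \ref{volume}.

For $x\in\Sigma$, let $\gamma_x$ be the future directed $\tilde g$-geodesic normal to $\Sigma$ at $x$, parametrized by $\tilde g$-arclength. Let $\mathcal D$ be the set of pairs $(x,r)$ with $r>0$ such that $\gamma_x|_{[0,r]}$ is a maximizer and $\gamma_x(r)\in B_R$. By the continuity of the two distance functions, $\mathcal D$ is measurable. The normal exponential map sends $\mathcal D$ onto $B_R$.

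An initial piece of a maximizer is a maximizer, and $\eta$ increases along future timelike curves. Hence, for each $x$, the values of $r$ with $(x,r)\in\mathcal D$ form an interval with left endpoint $0$. Reparametrize this part of $\gamma_x$ by $s=\int a^{-1}d\tau$, and let $s_*(x)$ be its total length in this parameter. By the definition of $\eta$,
$$s_*(x)\leq R .$$
There is no focal point for $s<s_*(x)$, so Proposition \ref{ric} applies on $[0,s_*(x))$. At $s=0$, the function $\theta$ in (\ref{var}) agrees with the one in (\ref{w}).

Let $J$ be the Jacobian of the map from $\Sigma$ to the level set of $u$ in $B$, with respect to the metrics induced by $g_B$. Then $J(0)=1$ and $(\log J)'=h$. The geodesics are orthogonal to the level sets, so the pull-back of $d\vol_{g_B}$ is
$$J\,d\tau\,d\vol_\Sigma=aJ\,ds\,d\vol_\Sigma .$$
Let $Y=a^2J$. By the area formula,
\begin{equation}\label{area}
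\int_{B_R}a\,d\vol_{g_B}\leq\int_\Sigma\int_0^{s_*(x)}Y\,ds\,d\vol_\Sigma .
\end{equation}
By (\ref{xi}),
$$(\log Y)'=h+2b=\frac34\theta+\xi,\qquad Y(0)=a(x)^2 .$$
Applying (\ref{Y1}) with $\vartheta=\theta_+(x)$ in (\ref{area}) gives (\ref{V1}). If $k\geq0$, applying (\ref{Y2}) with $\vartheta=\max\{\theta_+(x),R^{-1}\}$ gives (\ref{V2}).
\end{proof}

The same lemma bounds the length of causal curves.

\begin{proposition}\label{length}
Suppose that (\ref{E}) holds. For every $R>0$ there is a constant $C_R$, depending only on $R$ and on $\max_\Sigma\theta_+$ and $\max_\Sigma ae^w$, such that every causal curve from $\Sigma$ to a point of $B_R$ satisfies
$$\int e^{2\omega/3}\,d\tau\leq C_R .$$
\end{proposition}

\begin{proof}
Let $q\in B_R$, and consider a maximizer ending at $q$. Its $\tilde g$-length is $\int_0^{s_*}Y\,ds$, where now $Y=ae^w$, and $s_*\leq R$. By (\ref{var}) and (\ref{xi}),
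$$(\log Y)'=b+w'=\theta-(h+2b)=\frac14\theta-\xi .$$
Inequality (\ref{R}) is unchanged when $\xi$ is replaced by $-\xi$. Hence (\ref{Y1}) applies with $\mu=\frac14$. It bounds the $\tilde g$-length of the maximizer by a constant $C'_R$ of the stated kind.

Every causal curve from $\Sigma$ to $q$ therefore has $\int e^wd\tau\leq C'_R$ and $\int a^{-1}d\tau\leq R$. Since $e^{2\omega/3}=(e^w)^{2/3}(a^{-1})^{1/3}$, H\"older's inequality gives
$$\int e^{2\omega/3}\,d\tau\leq(C'_R)^{2/3}R^{1/3}.$$
\end{proof}

\section{Inflation and horizons}

We now return to a cosmological compactification (\ref{ansatz}). Since $X$ is compact, a causal curve in $B=I\times X$ has bounded speed on each compact interval of $t$. Hence the slices $\{t\}\times X$ are Cauchy surfaces. Take $\Sigma=\{t_0\}\times X$ and $\omega=c\phi$. By Proposition \ref{field}, condition (\ref{E}) holds.

On the slices we have $aN=S\partial_t$ and $H=N\log(a^3\sqrt{\det g_X})$. Thus the constant $\theta_0$ in (\ref{theta0}) is $\max_\Sigma\theta_+$. Moreover,
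$$a^{-2}g_B=-S^{-2}dt^2+a^{-2}g_X(t),$$
so that $\eta(t,x)=\int_{t_0}^tS^{-1}dt$ for $t>t_0$. For $t_1>t_0$ in $I$, let
$$R=\int_{t_0}^{t_1}\frac{dt}{S}.$$
Then $B_R=(t_0,t_1]\times X$. If $v$ denotes the constant value of the integral in (\ref{frame}), we have
$$\int_{B_R}a\,d\vol_{g_B}=v\int_{t_0}^{t_1}S\,dt,\qquad\int_\Sigma a^2\,d\vol_\Sigma=v\,S(t_0)^2 .$$
Theorem \ref{volume} therefore gives
\begin{equation}\label{S1}
\int_{t_0}^{t_1}S\,dt\leq6R\,e^{(\theta_0+9\kappa)R}\,S(t_0)^2 ,
\end{equation}
and, if $k\geq0$,
\begin{equation}\label{S2}
\int_{t_0}^{t_1}S\,dt\leq12R\,(2+\theta_0R)^{44}\,S(t_0)^2 .
\end{equation}

\begin{proof} of Theorem \ref{main}.

Suppose first that $\epsilon\geq0$. We use $\rho=\log(S/S(t_0))\in[0,\mathcal N]$ as the variable. Then
$$\frac{dt}{S}=\frac{d\rho}{\dot S},\qquad\frac{d\log\dot S}{d\rho}=1-\epsilon\in[\delta,1].$$
Hence $\dot S(t_0)e^{\delta\rho}\leq\dot S\leq\dot S(t_0)e^{\rho}$, and
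\begin{equation}\label{low}
\int_{t_0}^{t_1}S\,dt=\int_0^{\mathcal N}\frac{S^2}{\dot S}\,d\rho\geq\frac{S(t_0)^2}{\dot S(t_0)}\big(e^{\mathcal N}-1\big).
\end{equation}

i) If $\delta>0$, then $R\leq(\delta\dot S(t_0))^{-1}$. Combining (\ref{S1}) and (\ref{low}), we obtain
$$e^{\mathcal N}\leq1+\frac6\delta\exp\Big(\frac{\theta_0+9\kappa}{\delta\dot S(t_0)}\Big)\leq\frac7\delta\exp\Big(\frac{\theta_0+9\kappa}{\delta\dot S(t_0)}\Big),$$
which is (\ref{N1}).

ii) For any $\delta\geq0$ we have $R\leq\mathcal N/\dot S(t_0)$. Let $\Lambda=\theta_0/\dot S(t_0)$. By (\ref{S2}) and (\ref{low}),
$$e^{\mathcal N}\leq1+12\,\mathcal N(2+\Lambda\mathcal N)^{44}\leq13\,(2+\Lambda)^{44}(1+\mathcal N)^{45}.$$
Since $(1+\mathcal N)^{45}\leq C'e^{\mathcal N/2}$ for an absolute constant $C'$, this implies (\ref{N2}).

iii) We no longer assume $\epsilon\geq0$. The function $u=\int S^{-1}dt$ solves (\ref{eik}) with $w=-\beta$, and its level sets are the slices $\{t=const.\}$. We apply (\ref{general}) with this choice of $w$, for which the quantity $h+3b+w'$ is
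$$\ell=h+2b=2\dot S+S\,\partial_t\log\big(\Omega^2\sqrt{\det g_X}\big).$$
Using (\ref{wave}) and (\ref{NEC}), with $\zeta=\omega'$, we obtain
$$\ell'\leq-\frac{h^2}{n}+2hb+2b^2+2k-32\zeta^2=\frac{\ell^2}{2}-\Big(\frac12+\frac1n\Big)h^2-32\zeta^2+2k .$$
By (\ref{local}), we have $\ell=2\dot S$ and $\ell'=2S\ddot S=2(1-\epsilon)\dot S^2$. Consequently, at every point of $[t_0,t_1]\times X$,
\begin{equation}\label{kin}
\Big(\frac12+\frac1n\Big)h^2+32\zeta^2\leq2\epsilon\dot S^2+2k .
\end{equation}
Since $k\leq0$, this shows that $\epsilon\dot S^2\geq\kappa$. Hence $\epsilon\geq0$. As $\epsilon\leq1$ and $\kappa\in\{0,1\}$, it also gives $\kappa\leq\dot S(t_0)$.

On $\Sigma$ we have $b=\dot S-\frac12h$, so the function $\theta$ in (\ref{w}) is
$$\theta=h+\frac72b+\zeta=\frac72\dot S-\frac34h+\zeta .$$
By the Cauchy--Schwarz inequality,
$$\Big(\zeta-\frac34h\Big)^2\leq\frac78\Big[\Big(\frac12+\frac1n\Big)h^2+32\zeta^2\Big].$$
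Here the constant is $\frac9{16}\cdot\frac32+\frac1{32}=\frac78$ for $n=6$, and $\frac9{16}\cdot\frac{14}9=\frac78$ for $n=7$, where $\zeta=0$. By (\ref{kin}), the right hand side is at most $\frac74\dot S^2$. Therefore
$$\theta_0\leq\frac{7+\sqrt7}{2}\,\dot S(t_0)<5\dot S(t_0),$$
and (\ref{N3}) follows from (\ref{N1}).
\end{proof}

\begin{proof} of Theorem \ref{horizon}.

i) By the Cauchy--Schwarz inequality and (\ref{S1}),
$$(t_1-t_0)^2\leq R\int_{t_0}^{t_1}S\,dt\leq6R^2e^{(\theta_0+9\kappa)R}\,S(t_0)^2 .$$
Hence $R\to\infty$ as $t_1\to\infty$.

ii) Let $\Sigma_0$ be the given Cauchy surface. Let $\Sigma\subset I^+(\Sigma_0)$ be a smooth spacelike Cauchy surface obtained by a small normal displacement, and measure $\eta$ from $\Sigma$. Condition (\ref{E}) holds with $\omega=c\phi$ by Proposition \ref{field}.

The curve $\gamma$ eventually lies in $I^+(\Sigma)$. Fix a point of $\gamma$ in $I^+(\Sigma)$, and join $\Sigma$ to it by a causal curve. If $\eta$ were bounded along the rest of $\gamma$, Proposition \ref{length} applied to the concatenated curves would give $\int_\gamma e^{2c\phi/3}d\tau<\infty$. This contradicts the hypothesis.

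Let $\hat d$ be the Lorentzian distance of $a^{-2}g_B$. We have shown that there are points $x_l\in\Sigma$ and $q_l\in\gamma$ with $\hat d(x_l,q_l)\to\infty$. After passing to a subsequence, $x_l\to x'\in\Sigma$. Choose $x\in\Sigma_0\cap I^-(x')$. Then $x_l\in I^+(x)$ for large $l$, and so
$$\hat d(x,q_l)\to\infty .$$
Finally, $a^{-2}g=a^{-2}g_B+g_Z$ is a product metric with the same causal structure as $g$. A point $(x,z')$ therefore lies in the timelike past of $(q_l,z)$ as soon as $d_Z(z,z')<\hat d(x,q_l)$. For each $z'\in Z$ this holds when $l$ is large, and the theorem follows.
\end{proof}

\end{document}
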